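\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The number of non-zero structure constants in the center of the group rings of finite groups of Lie type}
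\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the number of conjugacy classes that occur in the product of two class sums of a finite group of Lie type over $\F_q$. We prove that it lies between $\frac12q^{c\delta}$ and $q^{C(\delta+1)}$, where $c$ and $C$ are absolute positive constants and $\delta$ is the dimension of the family of semisimple classes occurring in the corresponding product in the algebraic group. For classical groups, $\delta$ can be read off from invariant factors, up to constants. We also prove an explicit lower bound in terms of the Dynkin diagram. For two classes of $SL_n(q)$ or $SU_n(q)$ whose supports are at least $s$, where $s<n/2$, this bound is $q^s$, and it is attained for every $n$, $s$ and $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. For a conjugacy class $A$ of $G$ put $K_A=\sum_{g\in A}g$. These sums are a basis of the center of $\Z[G]$, and the \textbf{structure constants} are the non-negative integers determined by
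\[
K_A\cdot K_B=\sum_{E}c_{A,B}^{E}\,K_E .
\]
We write $k(A,B)$ for the number of classes $E$ with $c_{A,B}^E\neq0$. Equivalently, $k(A,B)$ is the number of classes contained in $AB$.

Farahat and Higman \cite{FH} discovered that the structure constants of $S_n$ are polynomials in $n$, and that those of top degree do not depend on $n$. Wan and Wang \cite{WW} established the second property for $GL_n(q)$, and \"Ozden \cite{Oz} established it for $Sp_{2n}(q)$. Kannan and Ryba \cite{KR} then showed that the structure constants of the classical groups are polynomials in $q^n$. These theorems describe how one coefficient varies with $n$. They do not say how many coefficients are non-zero.

That question has its own history. Arad and Herzog \cite{AH} conjectured that $k(A,B)\geq2$ for non-trivial classes of a finite non-abelian simple group. Guralnick, Malle and Tiep \cite{GMT} verified this for several families. They also proved that a product of two non-central classes of a simple \emph{algebraic} group contains infinitely many classes, apart from four families of pairs. The closest quantitative result known to us is due to Adan-Bante and Harris \cite{ABH}: for non-central classes one has $k(A,B)\geq q-1$ in $GL_n(q)$ and $k(A,B)\geq\lceil q/2\rceil$ in $SL_n(q)$. The recent work on Thompson's conjecture \cite{LT,LWZ} deals with the opposite extreme, where the product fills the group.

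In this paper we estimate $k(A,B)$ from both sides for all pairs of classes. Let $\bG$ be a simple, simply connected algebraic group of rank $r$ defined over $\F_q$, and let $G$ be its group of rational points. Let $A=a^G$ and $B=b^G$. We denote by $k_s(A,B)$ the number of classes formed by the semisimple parts of the elements of $AB$. We denote by $\delta(A,B)$ the dimension of the image of $a^{\bG}b^{\bG}$ in the variety of semisimple classes of $\bG$. The main result is the following.

\begin{Theorem*}[Growth of class products, Theorem \ref{main}]
There are absolute constants $c,C>0$ such that for every $G$ and all classes $A,B$, with $\delta=\delta(A,B)$,
\[
\tfrac12\,q^{c\delta}\ \leq\ k_s(A,B)\ \leq\ k(A,B)\ \leq\ q^{C(\delta+1)} .
\]
\end{Theorem*}

The point is the uniformity. The Lang--Weil estimates treat large $q$ when the rank is fixed, but they say nothing when $q$ is fixed and the rank grows, which is the situation of \cite{WW,Oz,KR}. For classical groups we show that $\delta+1$ is within constant factors of an elementary quantity. The \textbf{support} of a matrix is the codimension of its largest eigenspace. If $1\leq s=\supp(a)\leq\supp(b)$, and $d_1\geq d_2\geq\cdots$ are the degrees of the invariant factors of $b$, this quantity is
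\[
D(a,b)=\sum_{i\leq s}\max(d_i-1,0).
\]

The second result has no unspecified constants. In Section \ref{S3} we attach to $a$ a set $J(a)$ of nodes of the Dynkin diagram, which is non-empty when $a$ is not central.

\begin{Theorem*}[Explicit bound, Theorem \ref{explicit}]
Suppose that $J(a)\cap J(b)$ contains $j_1$ nodes fixed by the opposition involution and meets $j_2$ of its orbits of size two. Then
\[
k_s(A,B)\geq q^{j_2}\lceil q/2\rceil^{j_1}.
\]
\end{Theorem*}

Here are three consequences.
\begin{enumerate}
\item Outside the four families of \cite{GMT} one has $k_s(A,B)\geq\lceil q/2\rceil$ for non-central classes in every type. Symplectic transvections show that this is best possible.
\item In $SL_n(q)$ and $SU_n(q)$, the minimum of $k_s(A,B)$ over all pairs of classes of support at least $s$, where $s<n/2$, is exactly $q^s$.
\item If $-1$ lies in the Weyl group and $a^{\bG}$, $b^{\bG}$ both meet the big Bruhat cell, then at least $\lceil q/2\rceil^r$ of the $q^r$ semisimple classes of $G$ occur as semisimple parts in $AB$.
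\end{enumerate}
We also obtain two-sided estimates for the number of terms in a product in \"Ozden's graded algebra (Corollary \ref{stable}). The technical tool behind the main theorem is the following.

\begin{Theorem*}[Prescribed factors, Theorem \ref{factor}]
Let $a,b$ lie in a finite classical group and assume that $D=D(a,b)\geq240$. There is an $m\geq D/480$ such that every monic polynomial of degree $m$ with non-zero constant term divides the characteristic polynomial of some element of $AB$.
\end{Theorem*}

The usual approach to structure constants is the character formula of Frobenius. It detects non-vanishing most easily when the trivial character dominates, and this needs $|A||B|$ to be at least about $|G|$. We do not use complex characters. The explicit bound comes from a linear independence of traces in the defining characteristic, in the spirit of the polynomial method \cite{Al}. The prescribed factors come from a version of pole placement \cite{Wo} adapted to forms.

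We make no attempt to optimize $c$ and $C$, and we do not prove that they can be taken close to $1$. The Suzuki and Ree groups are not treated.

\section{Notations and preliminaries}

In this section we fix the notation, prove two lemmas on modules in the defining characteristic, and collect the facts on classical groups that will be needed.

\subsection{Groups of Lie type}

Let $q$ be a power of a prime $p$ and let $\K$ be an algebraic closure of $\F_q$. Throughout, $\bG$ is simple and simply connected of rank $r$ over $\K$, the map $F$ is the Frobenius endomorphism of an $\F_q$-structure on $\bG$, and $G=\bG^F$.

Let $\pi:\bG\to\bG/\!/\bG$ be the Steinberg map. Two elements of $G$ have the same image under $\pi$ exactly when their semisimple parts are conjugate in $G$. Thus
\[
k_s(A,B)=|\pi(AB)|,\qquad \delta(A,B)=\dim\overline{\pi(a^{\bG}b^{\bG})}.
\]
When $p=2$, the types $B_r$ and $C_r$ are related by a bijective isogeny, which changes none of $k$, $k_s$ and $\delta$. We therefore omit type $B_r$ in characteristic $2$.

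\subsection{Modules in the defining characteristic}

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bT\bU$, and put $U=\bU^F$. Let $\omega_1,\dots,\omega_r$ be the fundamental weights, $\rho$ their sum, and $w_0$ the longest element of the Weyl group. The \textbf{opposition involution} is $\lambda\mapsto\lambda^*=-w_0\lambda$; it also acts on the nodes. Put $\hgt\lambda=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$.

For dominant $\lambda$, let $L(\lambda)$ be the simple $\bG$-module of highest weight $\lambda$, so that $L(\lambda)^*\cong L(\lambda^*)$. Let $I(\lambda)$ be the space of regular functions $\phi$ on $\bG$ with $\phi(ghu)=\lambda(h)\phi(g)$ for $h\in\bT$ and $u\in\bU$. Under left translation it is the dual Weyl module of highest weight $\lambda^*$. Let $\Lambda_q$ be the set of weights $\sum n_i\omega_i$ with $0\leq n_i<q$. We use the following theorems of Steinberg; see \cite{St}, \cite[Chapter II.3]{Ja} and \cite[Chapters 2 and 9]{Hu}.
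\begin{enumerate}
\item[(S1)] The modules $L(\lambda)$ with $\lambda\in\Lambda_q$ restrict to the simple $\K G$-modules, without repetition.
\item[(S2)] If $\nu_0\in\Lambda_q$ and $\nu_1$ is dominant, then $L(\nu_0+q\nu_1)\cong L(\nu_0)\otimes L(\sigma\nu_1)$ as $\K G$-modules, where $\sigma$ is a symmetry of the Dynkin diagram.
\item[(S3)] The Steinberg module $I((q-1)\rho)$ is free of rank one over $\K U$.
\end{enumerate}

Choose highest weight vectors $v\in L(\lambda)$ and $v^*\in L(\lambda)^*$ and put
\[
\Delta_\lambda(g)=\langle v^*,gv\rangle .
\]
We normalize by $\Delta_\lambda(\dot w_0)=1$. The function $\Delta_\lambda$ lies in $I(\lambda)$, is invariant under $\bU$ on the left, and is the highest weight vector of a copy of $L(\lambda^*)$. Comparing values on the big cell $\bU\dot w_0\bT\bU$ gives $\Delta_\lambda\Delta_\mu=\Delta_{\lambda+\mu}$.

\begin{Lemma}\label{height}
If $\nu$ is dominant and $\nu\notin\Lambda_q$, then every composition factor of the $\K G$-module $L(\nu)$ is of the form $L(\nu')$ with $\nu'\in\Lambda_q$ and $\hgt\nu'<\hgt\nu$.
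\end{Lemma}
\begin{proof}
Write $\nu=\nu_0+q\nu_1$ as in (S2), with $\nu_1\neq0$. The highest weights of the $\bG$-composition factors of $L(\nu_0)\otimes L(\sigma\nu_1)$ have height at most $\hgt\nu_0+\hgt\nu_1<\hgt\nu$. Now use induction on the height.
\end{proof}

The next lemma is the dual form of a theorem of Wong \cite{Wn} on Weyl modules. We include a short proof that covers the twisted groups.

\begin{Lemma}\label{socle}
If $\mu\in\Lambda_q$, then every non-zero $\K G$-submodule of $I(\mu)$ contains a copy of $L(\mu^*)$.
\end{Lemma}
\begin{proof}
Multiplication by $\Delta_{(q-1)\rho-\mu}$ is an injective $U$-equivariant map from $I(\mu)$ to $I((q-1)\rho)$. By (S3) the $U$-fixed vectors of $I(\mu)$ form a line, which must be $\K\Delta_\mu$. Since $U$ is a $p$-group, every non-zero submodule contains this line. By (S1) the line generates $L(\mu^*)$ under $G$.
\end{proof}

\subsection{Classical groups and invariant factors}

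Let $V$ be a vector space of dimension $n\geq7$ over a finite field $\F$. By a \textbf{classical group} $\Omega$ we mean $SL(V)$, $Sp(V)$ or $\Omega(V)$ with $\F=\F_q$, or $SU(V)$ with $\F=\F_{q^2}$. The form $(\cdot,\cdot)$ is linear in the first variable. It is zero in the linear case and non-degenerate otherwise. In the orthogonal case it is the polar form of a quadratic form $Q$.

A vector $v$ is \textbf{singular} if $Q(v)=0$ in the orthogonal case, and if $(v,v)=0$ in the other cases. Let $\Gamma$ be the full isometry group. Three standard facts will be used.
\begin{enumerate}
\item[(W1)] An isometry between subspaces of dimension at most $(n-2)/2$ extends to an element of $\Omega$.
\item[(W2)] A subspace of dimension $u$ contains a totally singular subspace of dimension at least $(u-2)/2$.
\item[(W3)] A non-scalar element of $\Gamma$ moves some singular line.
\end{enumerate}
The first is Witt's theorem, together with the remark that the pointwise stabilizer of a non-degenerate subspace of codimension at least $2$ maps onto $\Gamma/\Omega$.

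For $g\in\Gamma$, let $p_g(t)$ be its characteristic polynomial. Let $\varphi_1,\varphi_2,\dots$ be its invariant factors, ordered so that $\varphi_{i+1}\mid\varphi_i$ and continued by $1$'s, and let $d_i(g)=\deg\varphi_i$. Put
\[
\ex_g(\ell)=\sum_i\max(d_i(g)-\ell,0).
\]
Then $\ex_g(1)=\supp(g)$, where eigenspaces are taken over $\K$. Looking at each cyclic summand of $V$, we see that
\begin{equation}\label{rank}
\rank\psi(g)\geq\ex_g(\ell)\qquad\text{for every non-zero polynomial $\psi$ of degree at most $\ell$.}
\end{equation}

\begin{Definition}
Let $a,b\in\Gamma$ be non-scalar, ordered so that $s=\supp(a)\leq\supp(b)$. We put
\[
D=D(a,b)=\sum_{i\leq s}\max(d_i(b)-1,0).
\]
\end{Definition}

The ordering is harmless because $AB=BA$. Clearly $s\leq D<n$ and $d_1(b)\leq D+1$. For example, $D(a,a)=\supp(a)$, while $D(a,b)=n-1$ whenever $b$ is cyclic.

\begin{Remark}\label{normalize}
If $s<n/2$, the eigenvalue $\zeta$ with $\rank(a-\zeta)=s$ is unique. Hence it lies in $\F$, and the scalar $\zeta$ lies in $\Gamma$. Replacing $(a,b)$ by $(\zeta^{-1}a,\zeta b)$ changes neither $a^\Omega b^\Omega$ nor $D$. We may therefore assume that $\rank(a-1)=s$ whenever $s<n/2$.
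\end{Remark}

\section{Opposition diagrams and the explicit bound}\label{S3}

In this section we prove the explicit bound. We then determine when its set of nodes can be empty, and we compute it in some examples.

\subsection{Independence of traces}

\begin{Definition}
For $a\in\bG$, let $J(a)$ be the set of nodes $i$ such that $\Delta_{\omega_i}$ does not vanish identically on $a^{\bG}$.
\end{Definition}

This set is determined by the Bruhat cell that meets $a^{\bG}$ densely, which was studied in \cite{CLT}. It is a version of the opposition diagram of \cite{PVM}. Since $a^{\bG}$ is irreducible, $\Delta_\lambda$ is non-zero on $a^{\bG}$ if and only if $\lambda$ is supported on $J(a)$. If $a'$ lies in the closure of $a^{\bG}$, then $J(a')\subseteq J(a)$.

Fix $a,b\in G$. For dominant $\lambda$, define a function $\tau_\lambda:G\to\K$ by
\[
\tau_\lambda(g)=\tr\big(a\,gbg^{-1}\mid L(\lambda)\big),
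\]
and let $T_\lambda$ be the $\K G$-module spanned by its right translates.

\begin{Lemma}\label{leading}
Assume that $\mu=\lambda+\lambda^*$ lies in $\Lambda_q$.
\begin{enumerate}
\item Every composition factor of $T_\lambda$ other than $L(\mu)$ is of the form $L(\nu)$ with $\nu\in\Lambda_q$ and $\hgt\nu<\hgt\mu$.
\item If $\lambda$ is supported on $J(a)\cap J(b)$, then $L(\mu)$ is a composition factor of $T_\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\bG$ act on $M=\End L(\lambda)$ by conjugation. The trace form on $M$ is invariant and non-degenerate. The weight $\mu$ has multiplicity one in $M$, and all other weights have smaller height. By Lemma \ref{height} and (S1), the $\K G$-module $M$ has $L(\mu)$ as a composition factor exactly once, and its other factors have smaller height.

Let $M_a$ and $M_b$ be the $\K G$-submodules generated by the images of $a$ and $b$. Send $Y\in M_b$ to the function $g\mapsto\tr(a\,gYg^{-1})$. This gives an isomorphism
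\begin{equation}\label{quot}
M_b/(M_b\cap M_a^{\perp})\cong T_\lambda ,
\end{equation}
and (1) follows.

For (2), send $Y\in M$ to the function $g\mapsto\langle v^*,g^{-1}Yg\,v\rangle$ on $\bG$, where $v$ and $v^*$ are the vectors defining $\Delta_\lambda$. This is a homomorphism of $\bG$-modules from $M$ to $I(\mu)$. The image of $a$ is $g\mapsto\Delta_\lambda(g^{-1}ag)$, which is non-zero by hypothesis. Since $\mu^*=\mu$, Lemma \ref{socle} shows that $L(\mu)$ is a composition factor of $M_a$. The same argument applies to $M_b$.

As $L(\mu)$ occurs only once in $M$, it does not occur in $M/M_a$. Being self-dual, it does not occur in $M_a^\perp\cong(M/M_a)^*$ either. It therefore survives in the quotient \eqref{quot}.
\end{proof}

\begin{Theorem}[Explicit bound]\label{explicit}
Let $a,b\in G$. Suppose that $J(a)\cap J(b)$ contains $j_1$ nodes fixed by the opposition involution and meets $j_2$ of its orbits of size two. Then $k_s(A,B)\geq q^{j_2}\lceil q/2\rceil^{j_1}$.
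\end{Theorem}
\begin{proof}
Let $J$ consist of these $j_1$ fixed nodes and of one node of $J(a)\cap J(b)$ from each of the $j_2$ orbits. Consider the dominant weights $\lambda=\sum_{i\in J}n_i\omega_i$ with $2n_i<q$ at the fixed nodes and $n_i<q$ at the others. There are $q^{j_2}\lceil q/2\rceil^{j_1}$ of them, and the weights $\lambda+\lambda^*$ are distinct elements of $\Lambda_q$.

We claim that the corresponding functions $\tau_\lambda$ are linearly independent. Suppose there is a non-trivial relation. Among the $\lambda$ that appear in it, choose one for which $\mu=\lambda+\lambda^*$ has maximal height. Then $T_\lambda$ is contained in the sum of the modules $T_{\lambda'}$ for the other $\lambda'$ that appear. By Lemma \ref{leading}, $L(\mu)$ is a composition factor of $T_\lambda$ and of none of these $T_{\lambda'}$. This is a contradiction.

Each $\tau_\lambda(g)$ depends only on the point $\pi(a\,gbg^{-1})$ of $\pi(AB)$. So $\pi(AB)$ has at least as many points as there are functions.
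\end{proof}

Consequence (3) of the introduction is the case in which every node is fixed and lies in $J(a)\cap J(b)$.

\subsection{Pairs with disjoint diagrams}

Up to order, isogeny and central factors, the exceptional pairs $(a,b)$ of \cite[Theorem 1.1]{GMT} are the following.
\begin{enumerate}
\item[(E1)] In $G_2$, $b$ is a long root element. The element $a$ is a short root element if $p=3$, and has centralizer $SL_3$ if $p\neq3$.
\item[(E2)] In $F_4$, $b$ is a long root element. The element $a$ is a short root element if $p=2$, and has centralizer $B_4$ if $p\neq2$.
\item[(E3)] In $Sp_{2r}$ with $r\geq2$, $b$ is a transvection and $a$ is an involution with $(v,av)=0$ for all $v$.
\item[(E4)] In $SO_{2r+1}$ with $p\neq2$, $-a$ is a reflection and $(b-1)^2=0$.
\end{enumerate}
For these pairs $a^{\bG}b^{\bG}$ is a finite union of classes \cite[Section 6]{GMT}, so $\delta=0$.

We also need two facts on the closure order of unipotent classes \cite{Sp}. Call $p$ \textbf{special} if $p=2$ in types $C_r$ and $F_4$, or $p=3$ in type $G_2$.
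\begin{enumerate}
\item[(U1)] The closure of a non-trivial unipotent class of a simple group contains root elements. Unless $p$ is special, it contains long root elements.
\item[(U2)] In types $C_r$, $F_4$ and $G_2$, the only non-trivial unipotent class whose closure contains no short root element is the class of long root elements. In types $F_4$ and $G_2$ with $p$ special, the same holds with the two lengths exchanged.
\end{enumerate}

\begin{Proposition}\label{dichotomy}
Let $a,b\in G$ be non-central and not one of the pairs (E1)--(E4). Then there is a dominant root supported on $J(a)\cap J(b)$. In particular, $\delta(A,B)>0$ implies $k_s(A,B)\geq\lceil q/2\rceil$.
\end{Proposition}
\begin{proof}
Call an element $x$ \emph{long} if the dominant long root is supported on $J(x)$, and \emph{short} if the dominant short root is. In a simply laced group the two notions coincide.

For a root $\beta$, let $\bL_\beta$ be the subgroup generated by the root subgroups $\bU_{\pm\beta}$. Suppose that the closure of $x^{\bG}$ contains an element of $\bT\bL_\beta$ that does not centralize $\bL_\beta$. After conjugation, $\beta$ is dominant and this element lies in $\bU_\beta\dot s_\beta\bT\bU_\beta$. The function $\Delta_\beta$ does not vanish there, because $s_\beta\beta=w_0\beta$. So $x$ is long or short according to the length of $\beta$. The closure of $x^{\bG}$ contains the semisimple part $x_s$. With (U1), it follows that every non-central element is long or short.

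If $a$ and $b$ are both long or both short, we are done. Otherwise there are two root lengths, and we may assume that $a$ is not long and $b$ is not short. Take $a_s$ and $b_s$ in $\bT$, conjugating each element separately. All long roots are trivial on $a_s$, and all short roots are trivial on $b_s$. The short roots generate the root lattice, so $b_s$ is central, and we may assume that $b$ is unipotent.

\textbf{Type $C_r$.} The dominant long root is $2\omega_1$, so $(v,av)=0$ for all $v$. This forces $a^2=1$. By (U2), $b$ is a transvection. This is (E3).

\textbf{Type $B_r$, with $r\geq3$ and $p$ odd.} The dominant short root is $\omega_1$, so $(v,bv)=0$ for all singular $v$. Hence $b+b^{-1}$ is scalar and $(b-1)^2=0$. The element $a_s$ is central or acts as the negative of a reflection, so its centralizer has type $B_r$ or $D_r$. By (U1), applied in this centralizer, $a=a_s$. This is (E4).

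\textbf{Types $F_4$ and $G_2$.} By (U2), $b$ is a long root element. If $p$ is special, then $a_s=1$, and $a$ is a short root element by (U2). Otherwise the centralizer of $a_s$ is $\bG$, $B_4$ or $SL_3$, and (U1) again gives $a=a_s$. These are (E1) and (E2).

The last assertion now follows from Theorem \ref{explicit}, since $\delta=0$ for the pairs (E1)--(E4) and when $a$ or $b$ is central.
\end{proof}

For two transvections in $Sp_{2r}(q)$ with $q$ odd, the characteristic polynomial of the product is determined by its trace. The trace takes the values $2r-\gamma x^2$, where $\gamma\neq0$ is fixed and $x\in\F_q$. So $k_s=(q+1)/2$, and the proposition is sharp.

\subsection{Linear, unitary and symplectic groups}

\begin{Corollary}\label{typeA}
Let $G$ be $SL_n(q)$ or $SU_n(q)$, and let $1\leq s<n/2$. The minimum of $k_s(A,B)$, over all pairs of classes of support at least $s$, is $q^s$.
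\end{Corollary}
\begin{proof}
Let $\supp(a)\geq s$. We first show that the nodes $1,\dots,s$ lie in $J(a)$; compare \cite{CLT}. The function $\Delta_{\omega_i}$ is the lower left minor of size $i$. So it is enough to find, in the closure of $a^{\bG}$, a block diagonal matrix with $s$ non-scalar blocks of size $2$.

Let $\zeta$ be an eigenvalue of $a$ of maximal algebraic multiplicity $u$. If $u\leq n/2$, the eigenvalues of $a_s$ can be grouped into $\lfloor n/2\rfloor$ pairs with distinct entries. Otherwise let $y$ be the number of Jordan blocks for $\zeta$, and put $h=\min(u-y,\lfloor u-n/2\rfloor)$. By the dominance order, the closure contains a matrix with $h$ Jordan blocks of size $2$ for $\zeta$ and all other blocks of size $1$. Match each of the $n-u$ other eigenvalues with one of the remaining copies of $\zeta$. This gives $h+n-u=\min(n-y,\lfloor n/2\rfloor)\geq s$ blocks. Theorem \ref{explicit} now yields $k_s(A,B)\geq q^s$.

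For the reverse inequality, take $a$ and $b$ with $(a-1)^2=(b-1)^2=0$ and $\rank(a-1)=\rank(b-1)=s$. Write arbitrary conjugates as $1+P_iR_i$ for $i=1,2$, where $P_i$ is $n\times s$, $R_i$ is $s\times n$, and $R_iP_i=0$. The characteristic polynomial of their product is
\[
\det\big((t-1)-P_1R_1-tP_2R_2\big)=(t-1)^{n-2s}\det\big((t-1)^2-tR_1P_2R_2P_1\big).
\]
It is determined by the characteristic polynomial of the $s\times s$ matrix $R_1P_2R_2P_1$, and it determines that polynomial. The product also has the same characteristic polynomial as its inverse. In the unitary case this shows that the coefficients lie in $\F_q$. So there are at most $q^s$ possibilities.
\end{proof}

\begin{Example}\label{symplectic}
Let $a\in Sp_{2r}(q)$ have $\rank(a-1)=s\leq r$. We claim that every even $i\leq s$ lies in $J(a)$. The condition $i\in J(a)$ means that the form $(x,ay)$ is non-degenerate on some totally isotropic subspace of dimension $i$ over $\K$.

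The form $(x,(a-1)y)$ descends to a non-degenerate bilinear form on $V/\ker(a-1)$; this is Wall's form \cite{Wa}. Since $s\leq r$, the subspace $\ker(a-1)$ has a totally isotropic complement, and on it the two forms agree. It remains to note that a non-degenerate bilinear form in dimension at least $2$ has a non-degenerate plane. Indeed, it is either alternating or has a non-degenerate line, and the same alternative applies to the right orthogonal complement of that line. Splitting off planes proves the claim.

Consequently $k_s(A,B)\geq\lceil q/2\rceil^{\lfloor s/2\rfloor}$ whenever $\rank(a-1)$ and $\rank(b-1)$ both lie between $s$ and $r$.
\end{Example}

\section{The case of classical groups and the main theorems}

In this section we estimate the number of classes in terms of $D$ and deduce the main theorem. The proof of the prescribed factor theorem is postponed to the last section. Until further notice, $\Omega$ is a classical group, $a,b\in\Gamma$ are non-scalar with $s=\supp(a)\leq\supp(b)$, and $A=a^\Omega$, $B=b^\Omega$. We use the normalization of Remark \ref{normalize}.

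\subsection{The upper bound}

\begin{Proposition}\label{upper}
There is a divisor $h$ of $p_b$ such that $h\mid p_g$ and $\deg(p_g/h)\leq2D$ for all $g\in AB$. If $a,b$ came from $\Omega$, then $k(A,B)\leq q^{C_0D}$ for an absolute constant $C_0$.
\end{Proposition}
\begin{proof}
We may take $g=a'b$ with $a'\in A$. Let $\varphi_i$ be the invariant factors of $b$. If $s\geq n/2$, then $n\leq2D$, and we put $h=1$ and $X=V$. Otherwise put $h=\prod_{i>s}\varphi_i$, and let $X$ be the smallest $b$-invariant subspace containing $(a'-1)V$.

In both cases $X$ is invariant under $g$, and $g$ and $b$ act in the same way on $V/X$. In the second case $X$ is generated by $s$ vectors as a module for $b$. So the characteristic polynomial of $b$ on $X$ divides $\varphi_1\cdots\varphi_s$, whose degree is at most $D+s\leq2D$. This proves the first assertion. It also shows that $\dim X\leq2D$, and that there are at most $q^{4D}$ possibilities for $p_g$.

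Now fix $p_g$. For an irreducible polynomial $\psi$ and $j\geq1$, let $m_{\psi,j}(g)$ be the number of elementary divisors of $g$ divisible by $\psi^j$. These numbers determine the class of $g$ in $GL(V)$. They can only decrease on passing to a quotient, and their sum with weights $\deg\psi$ is the dimension. Comparing both $g$ and $b$ with the action on $V/X$ gives
\[
\sum_{\psi,j}|m_{\psi,j}(g)-m_{\psi,j}(b)|\leq4D .
\]
The minimal polynomials of $g$ and $b$ divide $\varphi_1p_g/h$, which has degree at most $3D+1$. So only $3D+1$ pairs $(\psi,j)$, at most, can contribute. Hence at most $2^{10D+2}$ classes of $GL(V)$ occur for the given $p_g$.

Finally, consider how a class of $GL(V)$ splits in $\Omega$. In the linear and unitary cases it contains at most $q+1$ classes of $\Omega$. In the other cases it contains at most $4^{y+1}$, where $y$ is the number of distinct elementary divisors that are powers of $t\pm1$; see \cite{Wa} and \cite[Chapters 3, 6 and 7]{LS}. Here $y\leq3D+1$. Multiplying the three bounds proves the proposition.
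\end{proof}

\subsection{The lower bound}

\begin{Theorem}[Prescribed factors]\label{factor}
Assume that $D\geq240$. There is an integer $m\geq D/480$ with the following property. For every monic $f\in\F[t]$ of degree $m$ with $f(0)\neq0$, some $g\in AB$ has an invariant subspace on which its characteristic polynomial is $f$.
\end{Theorem}
\begin{proof}
See Section \ref{S5}.
\end{proof}

Taking $f$ primitive, we see in particular that $AB$ contains an element of order at least $q^m-1$.

\begin{Proposition}\label{lower}
There is an absolute constant $c_0>0$ such that the elements of $AB$ have at least $q^{c_0D-1}$ distinct characteristic polynomials.
\end{Proposition}
\begin{proof}
Put $c_0=1/19200$. We may assume that $D\geq19200$, so that $m\geq40$ in Theorem \ref{factor}. There are at least $q^m/(2m)$ monic irreducible polynomials of degree $m$ over $\F$. Those that divide $h$ also divide $\varphi_1$, so there are at most $(D+1)/m\leq961$ of them.

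By Theorem \ref{factor}, each of the others divides $p_g/h$ for some $g\in AB$. A single polynomial $p_g/h$ has at most $2D/m\leq960$ irreducible factors of degree $m$. Since $q^{m/2}\geq4000m$, the number of polynomials $p_g$ is at least
\[
\frac{q^m/(2m)-961}{960}\ \geq\ q^{m/2}\ \geq\ q^{D/960}.\qedhere
\]
\end{proof}

\subsection{The main theorem}

We return to the simply connected group $G=\bG^F$.

\begin{Theorem}[Growth of class products]\label{main}
There are absolute constants $c,C>0$ such that for all classes $A,B$ of $G$, with $\delta=\delta(A,B)$,
\[
\tfrac12\,q^{c\delta}\leq k_s(A,B)\leq k(A,B)\leq q^{C(\delta+1)} .
\]
If $r\geq9$ and $a,b$ are not central, then $c_0D-1\leq\delta\leq2D$, where $D$ is computed on the natural module.
\end{Theorem}
\begin{proof}
The assertion is trivial if $a$ or $b$ is central, and the lower bound is trivial if $\delta=0$. Suppose first that $r\leq8$. Then $k(A,B)\leq|G|\leq q^{248}$. If $\delta>0$, Proposition \ref{dichotomy} gives $k_s(A,B)\geq q/2\geq\frac12q^{\delta/8}$.

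Now let $r\geq9$. Then $G$ maps onto a classical group $\Omega$ with kernel of order at most $2$. Propositions \ref{upper} and \ref{lower} give
\begin{equation}\label{twosided}
q^{c_0D-1}\leq k_s(A,B)\leq k(A,B)\leq2q^{C_0D}.
\end{equation}

Next we compare $D$ with $\delta$. The first part of the proof of Proposition \ref{upper} is valid over $\K$. So the characteristic polynomials of the elements of $a^{\bG}b^{\bG}$ lie in an affine space of dimension at most $2D$. A characteristic polynomial corresponds to finitely many semisimple classes, and hence $\delta\leq2D$.

For the other inequality, replace $F$ by $F^j$ with $j$ odd. This changes neither $D$ nor $\delta$. By \eqref{twosided}, the variety $\overline{\pi(a^{\bG}b^{\bG})}$ has at least $q^{j(c_0D-1)}$ points over $\F_{q^j}$. As $j\to\infty$ it has $O(q^{j\delta})$ such points. Hence $c_0D-1\leq\delta$.

The upper bound of the theorem now follows from \eqref{twosided}. If $\delta>0$, we multiply the inequalities $k_s\geq q^{c_0\delta/2-1}$ and $k_s\geq q/2$, and obtain $k_s\geq\frac12q^{c_0\delta/4}$.
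\end{proof}

\begin{Remark}[Simple groups]
The theorem also holds for the number $\bar k$ of classes in the image of $AB$ in $G/Z(G)$, with other constants and with $\frac14$ in place of $\frac12$. Only the lower bound for $\delta>0$ needs an argument.

We have $\bar k\geq k_s/|Z(G)|\geq k_s/q^2$. Let $\beta$ be the dominant root given by Proposition \ref{dichotomy}; its coordinates are at most $2$. The center acts trivially on $L(j\beta)$, and the functions $\tau_{j\beta}$ with $0\leq4j<q$ are independent by the proof of Theorem \ref{explicit}. So $\bar k\geq q/4$ as well, and therefore $\bar k^3\geq k_s/16$.
\end{Remark}

\subsection{The graded algebra of the symplectic groups}

Let $q$ be odd. In \cite{Oz} the classes of $\bigcup_rSp_{2r}(q)$ are labeled by modified types $\pmb\lambda$, and $\|\pmb\lambda\|$ is the rank of $a-1$ for $a$ of type $\pmb\lambda$. The graded product $K_{\pmb\lambda}\cdot K_{\pmb\mu}$ keeps only the types $\pmb\eta$ with $\|\pmb\eta\|=\|\pmb\lambda\|+\|\pmb\mu\|$. The main theorem of \cite{Oz} says that their coefficients do not depend on $r$. For representatives $a,b$ of the two types, $D(a,b)$ is also independent of $r$ once $r$ is large.

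\begin{Corollary}\label{stable}
Let $s=\min(\|\pmb\lambda\|,\|\pmb\mu\|)\geq1$, and let $D$ be this stable value. The number of terms in the graded product $K_{\pmb\lambda}\cdot K_{\pmb\mu}$ is at most $q^{C_0D}$ and at least
\[
\max\big(\lceil q/2\rceil^{\lfloor s/2\rfloor},\,q^{c_0D-1}\big).
\]
\end{Corollary}
\begin{proof}
The upper bound is Proposition \ref{upper} for large $r$. For the lower bound we use Example \ref{symplectic} and Proposition \ref{lower}. It is enough to show that every characteristic polynomial in $AB$ occurs in top degree, up to a power of $t-1$.

Let $x\in A$ and $y\in B$ act on $V$. Enlarge $V$ by an orthogonal summand $H\oplus H^*$, with $H$ totally isotropic of dimension $\|\pmb\lambda\|+\|\pmb\mu\|$. Choose linear maps $j_x,j_y:V\to H$ that send $(x-1)V$ and $(y-1)V$ injectively onto complementary subspaces. The unipotent radical of the stabilizer of $H$ contains an element that acts on $V$ as $1+j_x$. Let $x'$ be the conjugate of $x$ by this element, and define $y'$ in the same way.

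The action of $x'y'$ on $H^\perp/H$ is that of $xy$, so $p_{x'y'}=(t-1)^{2\dim H}p_{xy}$. The images of $x'-1$ and $y'-1$ meet trivially. Hence the fixed space of $x'y'$ is the orthogonal complement of their sum, and $\rank(x'y'-1)=\|\pmb\lambda\|+\|\pmb\mu\|$.
\end{proof}

\section{Proof of the prescribed factor theorem}\label{S5}

In this section we prove Theorem \ref{factor}. We cut a long sequence of vectors into chains along which $b$ acts as a shift, and we use a conjugate of $a$ to join the end of each chain to the start of the next. For $SL_n$ and short chains, a similar device appears in \cite[Section 2]{GMT}. In the presence of a form, the chains must be chosen so that Witt's theorem applies.

\subsection{Chain systems}

\begin{Definition}
Let $g\in\Gamma$ and $\ell_1\geq\dots\geq\ell_N\geq1$. A \textbf{chain system} for $g$ with these lengths is a list $v_1,\dots,v_N$ such that the vectors $g^iv_j$, for $0\leq i\leq\ell_j$, are linearly independent. It is \textbf{singular} if these vectors span a totally singular subspace. We put $L_j=\sum_{i\leq j}(\ell_i+1)$.
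\end{Definition}

We use Warning's second theorem \cite{War}. It says that a system of polynomial equations in $u$ variables over $\F_q$, whose degrees add up to $d<u$, has either no solution or at least $q^{u-d}$ solutions.

\begin{Lemma}\label{chains}
If $\ex_g(\ell_j)\geq3L_j$ for all $j$, then $g$ has a singular chain system with lengths $\ell_1,\dots,\ell_N$.
\end{Lemma}
\begin{proof}
Suppose that $v_1,\dots,v_{j-1}$ have been chosen, and let $X$ be the span of their chains, of dimension $L_{j-1}$. The span remains totally singular after adding the chain of $v$ provided that
\[
(v,g^iv_u)=0\quad(u<j,\ -\ell_j\leq i\leq\ell_u),\qquad (g^iv,v)=0\quad(1\leq i\leq\ell_j),\qquad v\text{ is singular}.
\]
These are at most $2L_{j-1}$ linear conditions and $\ell_j+1$ quadratic conditions, with values in $\F$. Written over $\F_q$, their degrees add up to at most $2[\F:\F_q]L_j$. Since $v=0$ is a solution, there are at least $|\F|^{n-2L_j}$ solutions.

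Independence fails only if $\psi(g)v\in X$ for some non-zero $\psi$ of degree at most $\ell_j$. By \eqref{rank}, the number of such $v$ is less than
\[
|\F|^{\ell_j+1}\cdot|\F|^{L_{j-1}}\cdot|\F|^{n-\ex_g(\ell_j)}\leq|\F|^{n-2L_j}.
\]
So some solution can serve as $v_j$.
\end{proof}

An element of very small support may have no singular chain system at all; a symplectic transvection is an example. For this reason we also need a single long chain with one prescribed inner product.

\begin{Lemma}\label{onechain}
Assume that the form is non-zero. Let $\ell\geq1$, let $d=d_1(g)\geq10\ell$, and let $\kappa\in\F$. There is a singular vector $v$ such that $v,gv,\dots,g^\ell v$ are independent, $(g^iv,v)=0$ for $1\leq i<\ell$, and $(g^\ell v,v)=\kappa$.
\end{Lemma}
\begin{proof}
Let $Q_0(v)\in\F_q$ be $Q(v)$ in the orthogonal case and $(v,v)$ in the unitary case. In the symplectic case omit $Q_0$. Consider the map
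\[
\Psi(v)=\big(Q_0(v),(gv,v),\dots,(g^\ell v,v)\big),
\]
whose target is an $\F_q$-vector space with at most $|\F|^{\ell+1}$ elements.

Composing $\Psi$ with a non-zero linear functional gives a quadratic form over $\F_q$, namely
\[
\gamma_0Q_0(v)+\Tr_{\F/\F_q}\sum_{i=1}^\ell\gamma_i(g^iv,v).
\]
Its polar form is $\Tr_{\F/\F_q}(\xi(g)v,w)$, where
\[
\xi(t)=\gamma_0+\sum_{i=1}^\ell(\gamma_it^i\pm\bar\gamma_it^{-i})\neq0 .
\]
Here the bar is the involution of $\F$ over $\F_q$, and the sign is negative in the symplectic case. By \eqref{rank}, the radical of the polar form has codimension at least $d-2\ell$ over $\F$. So the corresponding Gauss sum has absolute value at most $|V|\,|\F|^{-(d-2\ell)/2}\leq|V|\,|\F|^{-\ell-3}$.

By Fourier inversion, every fiber of $\Psi$ has at least $|V|(|\F|^{-\ell-1}-|\F|^{-\ell-3})$ elements. On the other hand, by \eqref{rank} the vectors $v,gv,\dots,g^\ell v$ are dependent for at most
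\[
|V|\,|\F|^{2\ell+1-d}\leq|V|\,|\F|^{-\ell-3}
\]
vectors $v$. The first number is larger, and the lemma follows.
\end{proof}

\subsection{The choice of the lengths}

From now on $D\geq240$, and so $n>240$. Put $e_i=\max(d_i(b)-1,0)$ for $i\leq s$ and $e_i=0$ for $i>s$, so that $D=\sum e_i$. We choose lengths $\ell_1,\dots,\ell_N$ in each of three cases, and we put $m=\sum\ell_j$. Thus $L_N=m+N$.

\textbf{Case 1: $s\geq n/2$.} Take $N=\lfloor s/6\rfloor$ and all $\ell_j=1$. Then $m\geq s/12\geq D/24$ and $m+N\leq n/3$. Both $\ex_a(1)$ and $\ex_b(1)$ are at least $s\geq6N$. By Lemma \ref{chains}, both $a$ and $b$ have singular chain systems with these lengths.

\textbf{Case 2: $s<n/2$ and $e_1\leq D/24$.} Let $N$ be the number of $j\geq1$ with $e_{12j}>0$, and put $\ell_j=\lceil e_{12j}/2\rceil$. Since $D\leq11e_1+12\sum_je_{12j}$, we have $m\geq D/48$. Moreover,
\[
L_j\leq2\sum_{i\leq j}e_{12i}\leq\frac16\sum_{i\leq12j}e_i,\qquad
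\ex_b(\ell_j)\geq\sum_{i\leq12j}(e_i+1-\ell_j)\geq\frac12\sum_{i\leq12j}e_i .
\]
So $b$ has a singular chain system with these lengths, and $m+N\leq D/6\leq n/6$. Since $N\leq s/12$, the element $a$ has a singular chain system with $N$ chains of length $1$.

\textbf{Case 3: $s<n/2$ and $e_1>D/24$.} Take $N=1$ and $m=\ell_1=\lfloor d_1(b)/10\rfloor$. Then $m\geq D/480$ and $m+N\leq n/10+1$. By (W3) there is a singular vector $y_1'$ with $ay_1'\notin\F y_1'$; this is a chain system of length $1$ for $a$. Given $f$, Lemma \ref{onechain} provides a chain $v_1$ for $b$ with
\begin{equation}\label{match}
-\overline{f(0)}\,(b^mv_1,v_1)=(y_1',ay_1').
\end{equation}
In the linear case there is no condition on inner products, and we take any $v_1$ for which $v_1,\dots,b^mv_1$ are independent.

In every case we denote the chain system of $b$ by $v_1,\dots,v_N$ and that of $a$ by $y_1',\dots,y_N'$. We have $m+N\leq(n-2)/2$ in all cases, and $m+N\leq n/4-1$ in Cases 2 and 3.

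\subsection{Joining the chains}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $W$ be the span of the vectors $b^iv_j$ with $0\leq i<\ell_j$. It is totally singular of dimension $m$. List these vectors, one chain after another, as $w_1,\dots,w_m$. Let $\Phi\in GL(W)$ be the companion operator of $f$ in this basis, so that $\Phi w_i=w_{i+1}$ for $i<m$. Put
\[
Y=\langle b^iv_j:1\leq i<\ell_j\rangle,\qquad y_j=b^{\ell_j}v_j,\qquad z_j=\Phi(b^{\ell_j-1}v_j).
\]
It is enough to find $a'\in A$ such that
\begin{equation}\label{goal}
a'\text{ fixes $Y$ pointwise},\qquad a'y_j=z_j\quad(1\leq j\leq N).
\end{equation}
Indeed, $a'b$ then agrees with $\Phi$ on every $w_i$.

Since $\Phi$ is invertible, a basis of $Y$ together with $z_1,\dots,z_N$ is a basis of $W$. Hence
\[
X=Y\oplus\langle y_1,\dots,y_N,z_1,\dots,z_N\rangle
\]
has dimension $m+N$. In Cases 1 and 2 it is totally singular. In Case 3 the subspace $Y$ is totally singular, and $y_1,z_1$ are singular and orthogonal to $Y$. Also $z_1\in-f(0)v_1+Y$, so \eqref{match} gives $(y_1,z_1)=(y_1',ay_1')$.

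We now build the same configuration for $a$. Let $X_1$ be the span of the $2N$ vectors $y_j'$ and $ay_j'$. In Case 1 we have $Y=0$, and we put $Y'=0$. In Cases 2 and 3, Remark \ref{normalize} gives $\dim\ker(a-1)=n-s>n/2$. So $\ker(a-1)\cap X_1^\perp$ contains a subspace that meets $X_1$ trivially and has dimension at least
\[
n-s-4N\geq2(m-N)+2 .
\]
By (W2) this subspace contains a totally singular subspace $Y'$ of dimension $m-N=\dim Y$.

Define a linear map $Y'\oplus X_1\to X$ by choosing any isomorphism $Y'\to Y$ and sending $y_j'\mapsto y_j$ and $ay_j'\mapsto z_j$. By the description of $X$ above, this map is an isometry. By (W1) it extends to an element $\sigma\in\Omega$. Then $a'=\sigma a\sigma^{-1}$ lies in $A$ and satisfies \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} E. Adan-Bante and J. M. Harris, \emph{On conjugacy classes of $GL(n,q)$ and $SL(n,q)$}, preprint, 2009.

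\bibitem{Al} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{AH} Z. Arad and M. Herzog (eds.), \emph{Products of conjugacy classes in groups}, Lecture Notes in Math. 1112, Springer, 1985.

\bibitem{CLT} K. Y. Chan, J.-H. Lu and S. K.-M. To, \emph{On intersections of conjugacy classes and Bruhat cells}, Transform. Groups 15 (2010), 243--260.

\bibitem{FH} H. K. Farahat and G. Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A 250 (1959), 212--221.

\bibitem{GMT} R. M. Guralnick, G. Malle and P. H. Tiep, \emph{Products of conjugacy classes in finite and algebraic simple groups}, Adv. Math. 234 (2013), 618--652.

\bibitem{Hu} J. E. Humphreys, \emph{Modular representations of finite groups of Lie type}, Cambridge University Press, 2006.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

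\bibitem{KR} A. S. Kannan and C. Ryba, \emph{Stable centres II: finite classical groups}, arXiv:2112.01467.

\bibitem{LT} M. Larsen and P. H. Tiep, \emph{Character estimates for finite classical groups and the asymptotic Thompson conjecture}, arXiv:2403.09047.

\bibitem{LWZ} J. Liao, L. Wang and J. Zhang, \emph{Thompson's conjecture for finite simple groups of Lie type over small fields}, arXiv:2608.17891.

\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem{Oz} \c{S}. \"Ozden, \emph{Stability of the center of the symplectic group rings over finite fields}, arXiv:1812.04720.

\bibitem{PVM} J. Parkinson and H. Van Maldeghem, \emph{Opposition diagrams for automorphisms of large spherical buildings}, J. Combin. Theory Ser. A 162 (2019), 118--166.

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

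\bibitem{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem{Wa} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.

\bibitem{WW} J. Wan and W. Wang, \emph{Stability of the centers of group algebras of $GL_n(q)$}, Adv. Math. 349 (2019), 749--780.

\bibitem{War} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\bibitem{Wn} W. J. Wong, \emph{Irreducible modular representations of finite Chevalley groups}, J. Algebra 20 (1972), 355--367.

\bibitem{Wo} W. M. Wonham, \emph{On pole assignment in multi-input controllable linear systems}, IEEE Trans. Automat. Control 12 (1967), 660--665.

\end{thebibliography}

\end{document}
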